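\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\title{Exact Broadband Mode Selection in Quasi-1D Waveguides\\
with a Stratified Dielectric Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a randomly stratified, lossless dielectric that transmits one
prescribed mode of a many-mode waveguide without reflection at every
frequency above its cutoff. All modes with another cutoff or polarization
are localized at almost every frequency. The result is exact, the contrast
is arbitrary, and the correlations of the disorder decay exponentially.
The total transmittance of a long sample tends to a single step at the
chosen cutoff. We also prove that one channel is the maximum: no nontrivial
dielectric insert is perfectly transparent in two different channels, even
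within frequency windows. A related restriction holds for all stationary
media. When the permeability may also vary, the same selection is achieved
with independently placed layers of finite thickness.
\end{abstract}
\maketitle

Correlations in a 1D random potential can suppress backscattering in whole
intervals of energy \cite{IK}. Izrailev and Makarov \cite{IM} carried this
idea over to many-mode waveguides with stratified disorder, and predicted
that some modes become transparent while the rest stay localized. Their
prediction rests on the Born formula $L_{loc}^{-1}\propto W(2p)/p^2$, where
$W$ is the power spectrum of the disorder and $p$ is the longitudinal wave
number. Higher orders generally restore a finite localization length
\cite{higher}. Recent work on stealthy media moves the attenuation to fourth
or higher order without removing it \cite{stealthy}.

For a mode filter there is a second obstacle. The zeros of $W(2p)$ select
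wave numbers rather than modes, and transparency of even one mode at all
frequencies would require $W\equiv0$. The familiar exact mechanisms have
other limitations. Dimer resonances and the Brewster anomaly \cite{isolated}
open a given mode at isolated frequencies. The Kay--Moses dielectric profiles
\cite{KM} are reflectionless at all angles, but at one design frequency.
Other schemes use complex permittivities \cite{King}, or lattice ladders in
which hopping and site disorder cancel in one channel \cite{ladder}.
Numerical optimization gives nearly perfect mode filters within a finite band
\cite{design}.

Here we obtain exact mode selection with unlimited bandwidth from a single
real random function, the permittivity, and show that the number of selected
channels cannot be increased. We use Marchenko's reflectionless potentials
\cite{Mar}, their tau functions \cite{tau}, and the Liouville transformation
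that relates them to Camassa--Holm solitons \cite{CH}. Stationary ensembles
of such potentials and soliton gases have been studied before \cite{tau,gas}.
The new point is the behavior of the \emph{other} modes in the same medium.
Our analysis of complex poles is in the spirit of Ref.~\cite{poles}. The
closest rigidity result known to us concerns a compactly supported potential
at fixed energy and variable coupling \cite{KS}.

Consider a perfectly conducting guide along the $x$-axis, with a bounded,
simply connected cross-section. It is filled with an isotropic medium whose
permittivity $\varepsilon(x)$ and permeability $\mu(x)$ are positive and
independent of frequency. We take $\mu=1$ except in statement (III) below.
Such a filling does not mix the modes. With $k=\omega/c$, the amplitude of a
TE mode with vacuum cutoff $q>0$ obeys
\begin{equation}\label{mode}
\mu\frac{d}{dx}\Big(\frac1\mu\frac{d\Psi}{dx}\Big)
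+(k^2\varepsilon\mu-q^2)\Psi=0 .
\end{equation}
For a TM mode, $\varepsilon$ and $\mu$ are interchanged. With $\mu=1$ and
$q=\pi n/d$, Eq.~\eqref{mode} is the mode equation of Ref.~\cite{IM} for
$V=-k^2(\varepsilon-1)$, so scalar waves in a plane guide are included. A
\emph{channel} is a pair $(q,\sigma)$, where $\sigma=1$ for TE and
$\sigma=-1$ for TM. Modes with the same $(q,\sigma)$ obey the same equation
and count as one channel.

Introduce the optical length $t$ and the functions
\begin{equation}
v=(\varepsilon\mu)^{-1/2},\qquad dt=dx/v,\qquad
f=(\varepsilon/\mu)^{1/4},\qquad g=f'/f,
\end{equation}
where a prime denotes $d/dt$. Then $u=f^\sigma\Psi$ satisfies
\begin{equation}\label{Q}
-u''+Qu=k^2u,\qquad Q=\sigma g'+g^2+q^2v^2 .
\end{equation}
For $\mu=1$ we have $\varepsilon=v^{-2}$ and $g=-v'/2v$. Lengths,
stationarity and the Lyapunov exponent $\gamma_{q\sigma}(k)$ refer to the
coordinate $t$. As usual, a channel is called localized when
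$\gamma_{q\sigma}>0$. An \emph{insert} is a $C^2$ profile for which
$\varepsilon-1$ and its first two derivatives decay exponentially at both
ends. Its transmittance $T_{q\sigma}(k)$, for $k>q$, is that of the potential
$Q-q^2$ at wave number $p=\sqrt{k^2-q^2}$. The total transmittance is the sum
over all propagating modes.

Our results are the following three statements.

\medskip
(I) \emph{Selection.} Choose a TE channel $(q_*,1)$, consisting of $N_*$
modes, and a number $0<\kappa<q_*$. Let $D$ be sufficiently large. To every
set $X=\{t_j\}$ with spacings at least $D$ we assign a smooth permittivity
with
\begin{equation}\label{profile}
\sqrt{\varepsilon}=1+\frac{\kappa^2}{q_*^2-\kappa^2}
\sum_j\sech^2\kappa(t-t_j)+o(1),
\end{equation}
where $o(1)\to0$ as $D\to\infty$, uniformly in $t$ and $X$. The following
properties hold exactly, at fixed $D$.

(a) For every finite $X$ the medium is an insert, and $T_{q_*1}(k)=1$ for all
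$k>q_*$. For infinite $X$, all solutions in this channel are bounded for all
$k>q_*$.

(b) Let $X$ be obtained from a homogeneous Poisson process by deleting every
point that has a neighbor within distance $D$. Then the medium is stationary
and mixing, with exponentially decaying correlations. For almost every $k$,
every other propagating channel has $\gamma_{q\sigma}(k)>0$, and the insert
built on $X\cap[0,L]$ satisfies, with probability one,
\begin{equation}\label{main}
\lim_{L\to\infty}\frac{\ln T_{q\sigma}}{L}=-2\gamma_{q\sigma}(k),
\qquad
\lim_{L\to\infty}T_{\rm total}=N_*\,\Theta(k-q_*).
\end{equation}
Here $\Theta$ is the unit step.

\medskip
(II) \emph{Optimality.} Let $(q_1,\sigma_1)\ne(q_2,\sigma_2)$.

(a) Suppose that in each of these channels an insert has transmittance one on
a set of frequencies with a finite accumulation point above the cutoff. Then
$\varepsilon\equiv1$.

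(b) Let $v(t)$ be any stationary ergodic process with $v$, $1/v$, $v'$ and
$v''$ bounded and continuous. Suppose that both Lyapunov exponents vanish for
almost all $k$ above some $k_0>0$. Then $\varepsilon$ is constant, unless
\begin{equation}\label{ratio}
\frac{q_1^2}{q_2^2}=\frac{8N_1-1+2\sigma_1}{8N_2-1+2\sigma_2}
\end{equation}
for some integers $N_1,N_2\ge0$. This exception cannot occur for an
irrational $q_1^2/q_2^2$, for neighboring modes of a plane guide, or for two
polarizations with a common cutoff.

\medskip
(III) \emph{Layers of finite thickness.} If $\mu$ may vary too, then for any
chosen TE or TM channel there is a layer of finite thickness with the
following property. Place copies of it with independent, exponentially
distributed vacuum gaps. Every finite stack has transmittance one in the
chosen channel at all frequencies above cutoff. Every other channel is
localized at all frequencies above its cutoff, apart from a discrete set.

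\medskip
Two classical facts will be used repeatedly.

(R) The reflection amplitude of a real, exponentially decaying potential $U$
is analytic for $p>0$. If it vanishes identically, then $U=-2(\ln\tau)''$,
where $\tau$ is positive on the real axis and is an \emph{exponential sum}: a
finite sum $\sum c_le^{\lambda_lt}$ with real $c_l,\lambda_l$. At negative
energies the Jost solutions are then exponential sums divided by $\tau$
\cite{KM,DT}.

(K) A potential is called reflectionless on a set of energies if, almost
everywhere on that set, the logarithmic derivatives of its two Weyl solutions
have complex conjugate boundary values. For a rapidly decaying potential and
positive energies, this means transmittance one. By Kotani's theorem
\cite{Kotani}, if the Lyapunov exponent of a bounded ergodic potential
vanishes on a set, then every potential in the support of its law is
reflectionless on that set. We take the support with respect to locally
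uniform convergence.

\medskip
We begin with the construction in (I). It uses a real vector $\phi(t)$ and a
bounded symmetric operator $B(t)$ that obey
\begin{equation}\label{flow}
\phi'=-B\phi,\qquad B'=\phi\phi^T .
\end{equation}
This is Marchenko's representation \cite{Mar} written as a flow in $t$. For
$z$ outside the spectrum of $B$, put
\begin{equation}\label{m}
U=-2|\phi|^2,\qquad m(t,z)=z-\phi^T(z-B)^{-1}\phi .
\end{equation}
Equations \eqref{flow} give $m'=2z(z-m)-2|\phi|^2-(z-m)^2$, that is,
\begin{equation}\label{Ric}
m'+m^2=z^2+U .
\end{equation}
Hence $\psi_z=\exp\int_0^t m$ solves $\psi''=(z^2+U)\psi$. The simplest
solution of Eqs.~\eqref{flow} is $\phi=\kappa\sech\kappa t$,
$B=\kappa\tanh\kappa t$. We need a solution that has one such bump at each
point of $X$ and depends only weakly on distant points.

To find it, rescale so that $\kappa=1$, and take $D\ge1$. Write
$S_j=\sech(t-t_j)$ and $t_{ij}=(t_i+t_j)/2$. The choice
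$B_{ij}(t)=\int_{t_{ij}}^t\phi_i\phi_j\,ds$ satisfies the second of
Eqs.~\eqref{flow}. The first becomes
\begin{equation}\label{K}
\phi'+K(\phi,\phi,\phi)=0,\qquad
K(\alpha,\beta,\chi)_j(t)=\sum_i\alpha_i(t)
\int_{t_{ij}}^t\beta_i(s)\chi_j(s)\,ds ,
\end{equation}
and we impose $\phi_j(t_j)=1$. We solve this problem by contraction, using a
weight of Bielecki type \cite{Bie} with a large parameter $P$:
\begin{equation}
\rho(t)=\sum_ie^{-|t-t_i|/3},\qquad
w(t,s)=\frac{\exp\big(-\frac12|t-s|+P\big|\int_s^t\rho\,\big|\big)}
{(1+|t-s|)^2},\qquad
\|\alpha\|=\sup_{j,t}\frac{|\alpha_j(t)|}{w(t,t_j)} .
\end{equation}
In this argument $C$ denotes absolute constants, and $C_P$ constants that
depend only on $P$.

Since $|\int_s^t\rho|\le C(1+|t-s|/D)$, for $D\ge4CP$ the numerator of $w$ is
at most $C_Pe^{-|t-s|/4}$. The numerator is also multiplicative over adjacent
segments. Therefore, if $r$ lies at distance $\ell$ from the segment joining
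$t$ and $s$,
\begin{equation}\label{conv}
w(t,r)w(r,s)\le C_P\,e^{-\ell/2}\,w(t,s)
\big[(1+|t-r|)^{-2}+(1+|r-s|)^{-2}\big].
\end{equation}
The definition of $w$ also gives
\begin{align}
S_j(t)&\le Ce^{-|t-t_j|/4}\,w(t,t_j),\label{tail}\\
w(s,t_j)&\le C\exp\Big(\tfrac23|t-s|-P\Big|\int_s^t\rho\,\Big|\Big)w(t,t_j)
\quad\text{for $s$ between $t_j$ and $t$.}\label{between}
\end{align}
Integration of \eqref{conv} over $r$ yields
$\int|\beta_i\chi_j|\le C_P\|\beta\|\|\chi\|\,w(t_i,t_j)$. Summation of
\eqref{conv} over $r=t_i$ then yields
\begin{equation}\label{tri}
\|K(\alpha,\beta,\chi)\|\le C_P\|\alpha\|\|\beta\|\|\chi\| .
\end{equation}

The solution of $\eta_j'+\tanh(t-t_j)\eta_j=F_j$ with $\eta_j(t_j)=0$ is
\begin{equation}
(\Gamma F)_j(t)=\int_{t_j}^t\frac{S_j(t)}{S_j(s)}F_j(s)\,ds .
\end{equation}
Its kernel is at most $2e^{-|t-s|}$. Moreover, the integral of
$\rho(s)\exp(-P|\int_s^t\rho|)$ over $s$ between $t_j$ and $t$ is at most
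$1/P$. Thus \eqref{between} implies
\begin{equation}\label{Gamma}
\|\Gamma F\|\le C\|F\|,\qquad \|\Gamma(\rho F)\|\le (C/P)\|F\| .
\end{equation}
Put $\phi=S+\eta$. The $i=j$ term of $K(\phi,S,S)_j$ equals
$\phi_j\tanh(t-t_j)$. If $K^\circ$ denotes $K$ without its $i=j$ term,
Eq.~\eqref{K} becomes
\begin{equation}\label{fix}
\eta=-\Gamma\big[K^\circ(S,S,S)+K^\circ(\eta,S,S)
+K(S,\eta,S)+K(S,S,\eta)+{\cal N}(\eta)\big],
\end{equation}
where ${\cal N}$ collects the quadratic and cubic terms. By \eqref{tri},
${\cal N}$ has Lipschitz constant $C_P\delta$ on the ball
$\|\eta\|\le\delta\le1$.

Now consider the first four terms in the bracket. Whenever a factor $S$ is
evaluated at distance at least $D/2$ from its center, \eqref{tail} improves
\eqref{tri} by a factor $Ce^{-D/8}$. For $i\ne j$ this happens in three
situations. It always happens for one factor of $S_i(s)S_j(s)$. It happens for
$S_i(t)$ when $t$ is on the $t_j$ side of $t_{ij}$. It happens for $S_j(s)$
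when $t$ is on the other side.

The remaining contributions are the two $i=j$ terms, and the terms of
$K(S,S,\eta)$ with $t$ on the $t_i$ side of $t_{ij}$. Each has the form
$S_i(t)\int S_i\eta_j\,ds$ with $s$ between $t_j$ and $t$. By
\eqref{between}, their sum is bounded by
\begin{equation}
C\|\eta\|\,w(t,t_j)\sum_iS_i(t)\int_{-\infty}^\infty S_i(s)e^{2|t-s|/3}ds
\le C\|\eta\|\,\rho(t)\,w(t,t_j).
\end{equation}
By \eqref{Gamma}, the right side of Eq.~\eqref{fix} therefore has Lipschitz
constant at most
\begin{equation}\label{Lip}
C/P+C_P(\delta+e^{-D/8})
\end{equation}
on the ball, and its norm at $\eta=0$ is at most $C_Pe^{-D/8}$. We fix $P$
large, then $\delta$ small, and then take $D$ large, so that \eqref{Lip} is
below $1/2$ and the ball is preserved. There is a unique fixed point in the
ball, and $\|\eta\|\le C_Pe^{-D/8}$. It gives
$|B_{ij}|\le C_Pe^{-|t_i-t_j|/4}$, so the off-diagonal row sums of $B$ tend to
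zero as $D\to\infty$. Restoring $\kappa$, we have, uniformly in $t$ and $X$,
\begin{equation}\label{approx}
|\phi_j|\le Ce^{-\kappa|t-t_j|/4},\qquad
\phi=\big(\kappa\sech\kappa(t-t_j)\big)_j+o(1),\qquad
B={\rm diag}\big(\kappa\tanh\kappa(t-t_j)\big)+o(1).
\end{equation}
The errors are in the $\ell^2$ and operator norms, and $C$ now depends on
$\kappa$. By uniqueness, the construction commutes with translations of $X$.

The same estimates control the influence of distant points. Put $\kappa=1$
again. Let $I$ be a bounded interval with complement $I^c$, and let
$\tilde\phi=S+\tilde\eta$ be the solution for $X\cap I$. We keep the weight of
$X$, which dominates that of $X\cap I$, so $\tilde\eta$ lies in the same ball.
We measure differences in the norm in which $w(t,t_j)$ is multiplied by
\begin{equation}
\zeta(t,t_j)=\exp\big[-\tfrac18\dist([t,t_j],I^c)\big],
\end{equation}
where $[t,t_j]$ is the segment joining the two points.

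In the $i$th term of $K$, all arguments lie within $\ell=\dist(t_i,[t,t_j])$
of this segment. The new factor thus costs at most $e^{\ell/8}$, which is
absorbed by $e^{-\ell/2}$ in \eqref{conv}. For $s$ between $t_j$ and $t$ we
have $\zeta(s,t_j)\le\zeta(t,t_j)$, so \eqref{between} is unaffected. Hence
a bound of the form \eqref{Lip} holds in the new norm too, and we choose the
parameters to make both bounds smaller than $1/2$.

The components of $\eta$ with $t_j\in I$ solve the equation for $\tilde\eta$
with an added source, formed by the terms with $t_i\notin I$. For these terms
$\ell\ge\dist([t,t_j],I^c)$, so the source has new norm at most $C_P$. The new
norm of $\eta-\tilde\eta$ is finite because $I$ is bounded. By contraction it
is at most $C_P$. Setting $\tilde\phi_j=0$ for $t_j\notin I$, we obtain
$|\phi_j-\tilde\phi_j|\le C_Pe^{-|t-t_j|/8-\dist(t,I^c)/8}$ for all $j$. In
the original units,
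\begin{equation}\label{locU}
|U_X(t)-U_{X\cap I}(t)|\le Ce^{-\kappa\dist(t,I^c)/8}.
\end{equation}
From here on, constants may depend on $\kappa$, $q_*$, the channel and $k$,
but not on $X$ or $I$.

\medskip
We can now define the dielectric. For large $D$, \eqref{approx} gives
$\|B\|\le(\kappa+q_*)/2$, so $m_\pm=m(t,\pm q_*)$ are real and bounded. Put
\begin{equation}\label{v}
v=\frac{m_+-m_-}{2q_*}=1-\phi^T(q_*^2-B^2)^{-1}\phi,\qquad
\varepsilon=v^{-2},\qquad x=\int_0^tv\,ds .
\end{equation}
For a single bump at the origin,
$1/v=1+\kappa^2\sech^2(\kappa t)/(q_*^2-\kappa^2)$. In general,
\eqref{approx} gives Eq.~\eqref{profile} and shows that $v$ is bounded away
from zero. The difference of the two equations \eqref{Ric} for $m_\pm$ reads
$v'=-(m_++m_-)v$. Thus $m_\pm=g\pm q_*v$ with $g=-v'/2v$. Their sum then gives
\begin{equation}\label{exact}
g'+g^2+q_*^2v^2=q_*^2+U .
\end{equation}
The chosen channel therefore sees exactly the potential $q_*^2+U$.

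For finite $X$ the functions $U$, $v-1$, $g$ and $g'$ decay exponentially, so
the medium is an insert. For $p>0$, the function $m(t,ip)-ip$ also decays
exponentially. Hence $\psi_{ip}$ is asymptotic to a multiple of $e^{ipt}$ at
both ends, and there is no reflected wave. For arbitrary $X$ the current
$|\psi_{ip}|^2\,{\rm Im}\,m$ is constant, and ${\rm Im}\,m\ge p$ by
Eq.~\eqref{m}. So the two independent solutions $\psi_{ip}$ and
$\overline{\psi_{ip}}$ are bounded. This proves (Ia).

The estimate \eqref{locU} extends to every channel. Indeed,
$|m_\pm\mp q_*|\le C|\phi|^2$, so for large $D$ we have
$\pm\int_s^tm_\pm\ge q_*(t-s)/2-C$ whenever $t>s$. The bounded differences
$\Delta_\pm=m_\pm-\tilde m_\pm$ obey
$\Delta_\pm'+(m_\pm+\tilde m_\pm)\Delta_\pm=U_X-U_{X\cap I}$. Integration from
$\mp\infty$ shows that they also satisfy \eqref{locU}, because
$q_*>\kappa/8$. By Eqs.~\eqref{Q} and \eqref{exact}, each $Q$ is a polynomial
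in $U$ and $m_\pm$. Consequently
\begin{equation}\label{locQ}
|v_X-v_{X\cap I}|+|Q_X-Q_{X\cap I}|\le Ce^{-\kappa\dist(t,I^c)/8}.
\end{equation}

\medskip
The localization of the other channels will follow from (IIa), which we prove
next. We start with an observation on complex $t$ that serves both parts of
(II). Suppose that $v^2$ is meromorphic in the plane, and that the two channel
potentials have the form
\begin{equation}\label{tauform}
Q_i={\rm const}-2(\ln\tau_i)''\qquad\text{with $\tau_i$ entire.}
\end{equation}
Near any point $t_0$ we then have $Q_i=2N_i(t-t_0)^{-2}+O(1)$, where $N_i\ge0$
is the order of the zero of $\tau_i$. The function $g=-(v^2)'/4v^2$ has only
simple poles, and their residues $\nu$ are \emph{real}.

By Eq.~\eqref{Q}, a pole of $v^2$ has order at most two. Order one would give
$\nu=1/4$ and $2N_i=1/16-\sigma_i/4$, which is impossible. For order two we
have $v^2\sim\beta(t-t_0)^{-2}$ and $\nu=1/2$, and Eq.~\eqref{Q} gives
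\begin{equation}\label{charge}
4q_i^2\beta=8N_i-1+2\sigma_i .
\end{equation}
Thus \emph{either $v^2$ is entire or Eq.~\eqref{ratio} holds}.

Under the hypothesis of (IIa), fact (R) gives Eq.~\eqref{tauform} with
exponential sums $\tau_i$. If $\sigma_1=\sigma_2$, then
\begin{equation}\label{diff}
v^2=(Q_1-Q_2)/(q_1^2-q_2^2).
\end{equation}
Otherwise one of the channels is TE. Its solutions at $k=0$ are
\begin{equation}\label{static}
u_\pm=v^{-1/2}e^{\pm qx},\qquad u_+u_-=1/v .
\end{equation}
They are positive and decay at $\mp\infty$, so they are multiples of the Jost
solutions. In both cases $v^2=E_1/E_2$, where $E_1,E_2$ are exponential sums
without real zeros. The observation above therefore applies.

The functions $Q_i$ and $g'$ have no residues, so neither has
$g^2+q_i^2v^2$. If $q_1\ne q_2$, it follows that $g^2$ has no residues. If
$q_1=q_2$, then $\sigma_1\ne\sigma_2$ and Eq.~\eqref{ratio} fails modulo 8.
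In this case $v^2$ is entire, and again $g^2$ has no residues. At each pole of
$g$, the residue of $tg^2$ is therefore $\nu^2>0$.

Now $4g=E_2'/E_2-E_1'/E_1$. As ${\rm Re}\,t\to\pm\infty$ the extreme
exponentials dominate, and $g\to0$ on the real axis. Hence $g$ decays
exponentially in $|{\rm Re}\,t|$, uniformly in ${\rm Im}\,t$. By Dirichlet's
approximation theorem there is a sequence $H\to\infty$ along which
$e^{i\lambda H}\to1$ for all exponents $\lambda$ of $E_1$ and $E_2$. Along
this sequence $g(s\pm iH)\to g(s)$ for real $s$, with an exponentially
decaying majorant. The residue theorem in the strip $|{\rm Im}\,t|<H$ gives
\begin{equation}\label{contour}
2\pi i\sum\nu^2
=\int_{\mathbb R-iH}tg^2dt-\int_{\mathbb R+iH}tg^2dt
=-2iH\int_{-\infty}^{\infty}g^2(s)\,ds+o(1).
\end{equation}
Here we used that the integral of $g^2$ is the same on all three horizontal
lines, since $g^2$ has no residues. Thus
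$\pi\sum\nu^2+H\int g^2\to0$, with both terms non-negative. So $g\equiv0$ and
$\varepsilon\equiv1$, which proves (IIa).

\medskip
We return to the random set $X$ of (Ib). Its restrictions to intervals more
than $2D$ apart are independent. By \eqref{locQ}, $v(t)$ differs by at most
$Ce^{-\kappa R/8}$ from a function of $X\cap[t-R,t+R]$. This gives mixing and
the exponential decay of correlations.

For every large $R$, there is a positive probability that $X$ has no point in
$[-R,R]$. There is also a positive probability that it has exactly one point
there, within $1/R$ of the origin. By \eqref{locQ}, the vacuum and the single
bump both belong to the support of the ensemble, in every channel.

Suppose that $\gamma_{q\sigma}$ vanishes on a set of frequencies of positive
measure. The vacuum is not reflectionless below cutoff, so by (K) almost all
of this set lies in $k>q$. Again by (K), the single bump has $T_{q\sigma}=1$
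on a set of positive measure. This bump is a nontrivial insert, and it is
transparent in the chosen channel. Statement (IIa) forces
$(q,\sigma)=(q_*,1)$. Hence each of the countably many other channels has
$\gamma_{q\sigma}>0$ at almost every frequency.

It remains to pass to finite inserts. Fix a channel and a frequency $k>q$ with
$\gamma>0$. Let $\Phi(t,s)$ and $\Phi_L(t,s)$ be the transfer matrices for $X$
and for $X\cap[0,L]$. The tails of the insert outside $[0,L]$ have
$\int|Q-q^2|\le C$. Therefore $1/T_{q\sigma}$ and $\|\Phi_L(L,0)\|^2$ agree up
to factors bounded uniformly in $L$.

By Oseledets' theorem, the infinite medium almost surely has two solutions
with growth rates $\pm\gamma$ as $t\to+\infty$. Their Wronskian is constant.
Expressing $\Phi$ through them, we find for every $\delta_1>0$ and all large
$L$
\begin{equation}
\big|\ln\|\Phi(t,s)\|-\gamma(t-s)\big|\le\delta_1L,\qquad 0\le s\le t\le L .
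\end{equation}
On $J=[\delta_2L,(1-\delta_2)L]$ the two potentials differ by at most
$Ce^{-\kappa\delta_2L/8}$. The Dyson series bounds the difference of the two
transfer matrices across $J$ by
\begin{equation}
e^{\gamma|J|+\delta_1L}
\Big[\exp\big(CLe^{\delta_1L-\kappa\delta_2L/8}\big)-1\Big].
\end{equation}
For $3\delta_1<\kappa\delta_2/8$ this is negligible compared with
$e^{\gamma|J|-\delta_1L}$. The two end pieces change the logarithm of the norm
by at most $C\delta_2L$. Letting $\delta_1$ and then $\delta_2$ tend to zero,
we obtain $L^{-1}\ln\|\Phi_L(L,0)\|\to\gamma$. Only finitely many modes
propagate at a given $k$, so Eq.~\eqref{main} follows. The proof of (I) is
complete.

\medskip
For (IIb) we need a substitute for (R). It is known that potentials
reflectionless on a half-line of energies have entire tau functions
\cite{tau}. We include a derivation because a growth bound is also needed.

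Fix a typical realization and one of the two channels. By (K), $U=Q-k_0^2$ is
reflectionless on $(0,\infty)$. The operator $-d^2/dt^2+\sigma g'+g^2$ is
non-negative, so the spectrum for $U$ lies in $[-R^2,\infty)$ with some
$0<R<k_0$. Consider the Weyl solution of $\psi''=(z^2+U)\psi$ that decays at
$\mp\infty$ for $\pm{\rm Re}\,z>0$. Marchenko's theorem \cite{Mar} states that
its logarithmic derivative at $t=0$ is $z-\int d\Sigma(\xi)/(z-\xi)$, with one
finite positive measure $\Sigma$ on $[-R,R]$ for both signs.

Solve Eqs.~\eqref{flow} in $L^2(\Sigma)$, starting from $\phi_0=1$ and the
operator $B_0$ of multiplication by $\xi$. The operator $A^2=B^2+\phi\phi^T$
is conserved, so the solution exists for all real $t$. For ${\rm Im}\,z>0$ the
current $|\psi_z|^2\,{\rm Im}\,m$ is positive, and its derivative is
${\rm Im}(z^2)|\psi_z|^2$. Hence $\psi_z$ is square integrable at $\mp\infty$
for $\pm{\rm Re}\,z>0$. The potentials $-2|\phi|^2$ and $U$ thus have the same
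Weyl functions, and they coincide by the Borg--Marchenko uniqueness theorem.

Let $Y'=BY$ with $Y(0)=1$. Then $Y''=A^2Y$, so $Y=\sum_jY_jt^j/j!$ with
$Y_{2l}=A^{2l}$ and $Y_{2l+1}=A^{2l}B_0$. Since
$A^2-B_0^2=\phi_0\phi_0^T$, the range of $Y_j-B_0^j$ lies in the span of the
vectors $B_0^l\phi_0$ with $l<j$. Its norm is at most $2\|A\|^j$. Put
$Z=e^{-tB_0}Y$. Truncation of the series shows that, for complex $t$, the
operator $Z-1$ is within $2^{-j}e^{3\|A\||t|}$ of an operator of rank at most
$j$. So $Z-1$ is entire with values in the trace class, and
\begin{equation}\label{growth}
\tau=\det Z\quad\text{satisfies}\quad
\ln|\tau(t)|\le\sum_{j\ge0}\ln\big(1+2^{-j}e^{3\|A\||t|}\big)=O(1+|t|^2).
\end{equation}
On the real axis $(\ln\tau)'={\rm tr}(B-B_0)=\int_0^t|\phi|^2$, which gives
Eq.~\eqref{tauform}. Comparing logarithmic derivatives, we also find
\begin{equation}
\psi_z=e^{zt}\det\big[(z-B_0)^{-1}(z-B)\big]
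=\frac{e^{zt}}{\tau}\det\big[Z-(z-B_0)^{-1}Z'\big].
\end{equation}
The Weyl solutions at $z=\pm k_0$, that is, at $k=0$, are therefore
meromorphic. By Eq.~\eqref{diff} or Eq.~\eqref{static}, so is $v^2$.

If Eq.~\eqref{ratio} has no solution, then $v^2$ is entire by
Eq.~\eqref{charge}. Let ${\cal M}[F]$ be the mean of $\ln^+|F|$ over the circle
$|t|=r$. We apply Nevanlinna's lemma on logarithmic derivatives
\cite{Hayman}. By \eqref{growth} it gives ${\cal M}[Q_1]=O(\ln r)$. It also
gives ${\cal M}[g]+{\cal M}[g']=O(\ln r+\ln^+{\cal M}[v^2])$ outside a set of
$r$ of finite measure. Since $q_1^2v^2=Q_1-\sigma_1g'-g^2$, we conclude that
${\cal M}[v^2]=O(\ln r)$ along a sequence $r\to\infty$. Hence $v^2$ is a
polynomial. It is bounded on the real axis, so it is constant. This proves
(IIb).

\medskip
The situation is simpler when $\mu$ may vary, because $g$ and $v$ are then
independent functions. Their contributions can be made to cancel in one
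channel, a continuum analog of the ladder mechanism \cite{ladder}. Let
$(q_*,\sigma_*)$ be the chosen channel. Take a smooth, compactly supported
$g\not\equiv0$ with $\int g=0$ and $\sigma_*g'+g^2<q_*^2$. Define
\begin{equation}
v^2=1-\frac{\sigma_*g'+g^2}{q_*^2},\qquad f=\exp\int_{-\infty}^tg,\qquad
\varepsilon=\frac{f^2}{v},\qquad\mu=\frac1{f^2v}.
\end{equation}
This is a finite layer in vacuum. With $b=q^2/q_*^2$, Eq.~\eqref{Q} gives
\begin{equation}
Q-q^2=(\sigma-b\sigma_*)g'+(1-b)g^2 .
\end{equation}
The right side vanishes identically in the chosen channel, so every stack is
transparent there. It does not vanish identically in any other channel: its
integral is nonzero if $b\ne1$, and it equals $2\sigma g'$ otherwise.

A nonzero, compactly supported potential is not analytic. By (R), its
reflection amplitude has only isolated zeros for $p>0$. In the variables
$(u,u'/p)$, the gaps act as rotations whose angles have full support. Away
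from the zeros, the transfer matrix of the layer is not a rotation. The closed
group generated by the matrices of a layer followed by a gap thus contains all
rotations and is not compact. In particular, it preserves no finite set of
directions. These are the hypotheses of Furstenberg's theorem \cite{Fur},
which gives $\gamma>0$. This proves (III).

\medskip
In conclusion, stratified disorder can select a waveguide mode exactly, for
any length of the sample and over its entire frequency range. The peak index
of a bump in Eq.~\eqref{profile}, $q_*^2/(q_*^2-\kappa^2)$, may be any number
above one, and long-range correlations are not needed. If $q_*$ is not the
lowest cutoff, then $k=q_*$ is a true mobility edge. Below it all propagating
modes are localized at almost every frequency, and above it one channel is
ballistic. The Born formula cannot produce this behavior. Nor can any
frequency-independent potential $V(x)$, since all modes then obey the same 1D
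equation. By (IIa), a nontrivial nonmagnetic insert can never give exact
transparency windows to two different channels.

Several points remain open. We give no lower bound on $\gamma_{q\sigma}$ that
is uniform in frequency, so the length needed to block a mode depends on $k$.
In (I) the chosen channel is TE, and localization is proved for almost every
frequency only. For infinite stationary media, (IIb) leaves out the ratios
\eqref{ratio} and transparency windows of finite width.

\begin{thebibliography}{99}
\bibitem{IK} F.~M.~Izrailev and A.~A.~Krokhin, Phys. Rev. Lett. {\bf 82}, 4062
(1999); F.~M.~Izrailev, A.~A.~Krokhin, and N.~M.~Makarov, Phys. Rep.
{\bf 512}, 125 (2012).
\bibitem{IM} F.~M.~Izrailev and N.~M.~Makarov, arXiv:cond-mat/0306048.
\bibitem{higher} L.~Tessieri, J. Phys. A {\bf 35}, 9585 (2002); E.~Gurevich
and O.~Kenneth, Phys. Rev. A {\bf 79}, 063617 (2009); P.~Lugan {\it et al.},
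Phys. Rev. A {\bf 80}, 023605 (2009).
\bibitem{stealthy} J.~Kim and S.~Torquato, arXiv:2305.13280; C.~Vanoni
{\it et al.}, arXiv:2509.13502; S.~Yuan, C.~Vanoni, and S.~Torquato,
arXiv:2610.02501.
\bibitem{isolated} D.~H.~Dunlap, H.-L.~Wu, and P.~W.~Phillips, Phys. Rev.
Lett. {\bf 65}, 88 (1990); J.~E.~Sipe, P.~Sheng, B.~S.~White, and M.~H.~Cohen,
Phys. Rev. Lett. {\bf 60}, 108 (1988).
\bibitem{KM} I.~Kay and H.~E.~Moses, J. Appl. Phys. {\bf 27}, 1503 (1956).
\bibitem{King} C.~G.~King, S.~A.~R.~Horsley, and T.~G.~Philbin, Phys. Rev.
Lett. {\bf 118}, 163201 (2017); T.~G.~Philbin, arXiv:1510.02920.
\bibitem{ladder} S.~Sil, S.~K.~Maiti, and A.~Chakrabarti, Phys. Rev. B
{\bf 78}, 113103 (2008); A.~Rodriguez, A.~Chakrabarti, and R.~A.~R\"omer,
Phys. Rev. B {\bf 86}, 085119 (2012).
\bibitem{design} {\it Inverse design of mirror-symmetric disordered systems
for broadband perfect transmission}, arXiv:2505.01220.
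\bibitem{Mar} V.~A.~Marchenko, in {\it What Is Integrability?}, edited by
V.~E.~Zakharov (Springer, Berlin, 1991). We use the formulation of I.~Hur,
M.~McBride, and C.~Remling, arXiv:1401.7704, Theorem 4.1.
\bibitem{tau} G.~Segal and G.~Wilson, Publ. Math. IH\'ES {\bf 61}, 5 (1985);
R.~A.~Johnson, Pacific J. Math. {\bf 132}, 343 (1988); S.~Kotani, J. Math.
Phys. Anal. Geom. {\bf 4}, 490 (2008).
\bibitem{CH} R.~Camassa and D.~D.~Holm, Phys. Rev. Lett. {\bf 71}, 1661
(1993); A.~Constantin, Proc. R. Soc. A {\bf 457}, 953 (2001); R.~S.~Johnson,
Proc. R. Soc. A {\bf 459}, 1687 (2003).
\bibitem{gas} R.~Johnson and L.~Zampogni, J. Dyn. Diff. Equat.,
doi:10.1007/s10884-014-9424-8; B.~Doyon, arXiv:2605.18093; D.~Yan, X.~Geng,
and M.~Jia, arXiv:2606.10727.
\bibitem{poles} H.~Airault, H.~P.~McKean, and J.~Moser, Commun. Pure Appl.
Math. {\bf 30}, 95 (1977); J.~J.~Duistermaat and F.~A.~Gr\"unbaum, Commun.
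Math. Phys. {\bf 103}, 177 (1986).
\bibitem{KS} R.~Killip and R.~Sims, J. Math. Phys. {\bf 47}, 062102 (2006).
\bibitem{DT} P.~Deift and E.~Trubowitz, Commun. Pure Appl. Math. {\bf 32}, 121
(1979).
\bibitem{Kotani} S.~Kotani, in {\it Stochastic Analysis} (North-Holland,
Amsterdam, 1984), p.~225; Commun. Math. Phys. {\bf 97}, 443 (1985). See also
C.~Remling, arXiv:0710.4128.
\bibitem{Bie} A.~Bielecki, Bull. Acad. Polon. Sci. Cl. III {\bf 4}, 261
(1956).
\bibitem{Hayman} W.~K.~Hayman, {\it Meromorphic Functions} (Clarendon, Oxford,
1964).
\bibitem{Fur} H.~Furstenberg, Trans. Amer. Math. Soc. {\bf 108}, 377 (1963).
\end{thebibliography}

\end{document}
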